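# The $z_g$ distribution for heavy flavour jets in dense quark-gluon plasma beyond the soft, late emission and large-$N_c$ approximations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the $z_g$ distribution of a charm or bottom jet in a dense static medium at order $\alpha_s$, with multiple scattering resummed in the harmonic approximation. We keep the full dependence on the energy fraction $z$, the quark mass and the medium length $L$. For any window in the groomed angle, the result is a double integral of elementary functions plus single integrals. Its only further approximation is the omission of a colour term of order $z^2(1-z)^2\hat q^3/N_c^2$, which we identify explicitly. We also obtain results that are exact in $N_c$. The spectrum is a sum of two positive terms, and the path-length average of the rescattered term lies between two explicit Gaussian convolutions. A pointwise inequality shows that slowly forming splittings cannot fill a dead cone much narrower than the coherence angle. In a long medium the path-length averaged filling grows as $\ln L$, with a coefficient that we bound from both sides.

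## 1 Introduction

In the vacuum, radiation off a quark of mass $m$ and energy $E$ is suppressed at angles below $\theta_0=m/E$. Dokshitzer and Kharzeev [1] applied this dead cone suppression to medium-induced radiation in the BDMPS-Z approach [2]. Armesto, Salgado and Wiedemann (ASW) [3] then found that rescattering fills the cone. The Soft Drop momentum fraction $z_g$ [4] gives access to this effect. It was studied for light partons in a dense medium in [5], and for heavy quarks at first order in opacity in [6].

Blok and Wu [7] calculated the heavy flavour $z_g$ distribution in a dense medium and found it sensitive to the dead cone. Their kernel relies on three simplifications:

- It is the soft-gluon ASW spectrum, used up to $z=1/2$.
- It is evaluated in the late emission approximation [8], which drops the early and boundary terms.
- Angles below the coherence angle $\theta_c\sim2/\sqrt{\hat qL^3}$ are removed by hand.

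The formal splitting spectrum at finite $z$ was derived in [9], and its colour evolution was studied in [10]. Andres and Dominguez [11] recently solved the harmonic problem analytically at large $N_c$. Leitão, Milhano and Soto-Ontoso [12] solved the equations numerically at finite $N_c$ and for realistic potentials. Both works use massless splitting vertices. For heavy quarks, the calculation of [13] uses the semi-hard approximation, whose massless version was found unreliable over most of phase space in [11].

It has also been argued that the dead cone is filled only if it is wider than $\theta_c$ [13, 14]. The first heavy ion measurement for charm jets is consistent with this expectation [15]. We know of no derivation of this criterion valid to all orders in opacity at finite $z$ and $N_c$.

In this paper we remove the three simplifications of [7], and go beyond [11] in both mass and colour. Our results are the following.

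- The $z_g$ distribution is given in closed form by Eqs. (3.1), (3.2), (3.4) and (3.10). The omitted colour term, Eq. (3.11), vanishes quadratically at both $z=0$ and $z=1$, and starts at third order in $\hat q$.
- The late emission picture has an exact counterpart with a positive source, Eq. (2.11). It leads to the two-sided bound (2.14) at finite $N_c$.
- The coherence angle emerges in an inequality, Eq. (4.2), which is exact in $z$, $m$ and $N_c$.

We treat a single splitting in the harmonic approximation. Multiple emissions and subjet energy loss, which are modelled in [7], are not included.

Section 2 sets up the evolution equations and derives their exact properties. Section 3 calculates the $z_g$ distribution, and Section 4 applies the results to the dead cone. Section 5 contains our conclusions. Appendix A checks the known limits.

## 2 Basic formalism: gluon radiation off a heavy quark at finite $z$

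### 2.1 Evolution equations

The quark is produced at $t=0$ in a static medium of length $L$. The quenching coefficient $\hat q$ is that of a gluon, $\langle k^2\rangle=\hat qt$. The emitted gluon carries the energy fraction $z$. The relative transverse momentum of the pair is $\mathbf p=(1-z)\mathbf k_g-z\mathbf k_Q$. We define

$$
\omega=z(1-z)E,\qquad \epsilon=zm,\qquad \theta=\frac{p}{\omega},\qquad \theta_d=\frac{\epsilon}{\omega}=\frac{\theta_0}{1-z},\qquad H=\frac{p^2+\epsilon^2}{2\omega}. \tag{2.1}
$$

Here $\theta$ is the angle between the two outgoing partons, which is what Soft Drop measures.

Scattering in the medium conserves helicity, so the mass enters only through $H$ and the emission vertex. The helicity-summed product of two vertices is proportional to $V(\mathbf p)\cdot V(\mathbf p')$, where $V$ has three components:

$$
V(\mathbf p)=\big(\sqrt P\,\mathbf p,\ \sqrt z\,\epsilon\big),\qquad P=\frac{1+(1-z)^2}{z}. \tag{2.2}
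$$

The last component is the helicity-flip amplitude. We write the spectrum as

$$
\frac{dI}{dz\,dp^2}=\frac{\alpha_sC_F}{2\pi}\,n(\mathbf p),\qquad n_{\rm vac}=|\psi_0|^2,\qquad \psi_0=\frac{V}{p^2+\epsilon^2}. \tag{2.3}
$$

The vacuum term is the quasi-collinear splitting function [16].

In the harmonic approximation, a colour-singlet set of partons at positions $\mathbf x_i$, counting both the amplitude and its conjugate, is damped at the rate $(\hat q/4N_c)(\sum_iT_i^a\mathbf x_i)^2$. Integration over the total transverse momentum puts the centres of energy of the amplitude and its conjugate at the same point [9, 11]. Relative to that point, the gluon is at $(1-z)\mathbf r$ and the quark is at $-z\mathbf r$, with $\mathbf r=i\nabla_p$. The pair therefore couples to the medium through $\mathbf r\,Q^a$, where

$$
Q^a=(1-z)T_g^a-zT_Q^a .
$$

The standard sum of out-out, in-out and in-in terms (Eqs. (2.25)–(2.27) of [11]) then takes the form

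$$
n=|\psi_0|^2+2\,{\rm Re}\,\psi_0\cdot\psi(L)+{\rm tr}\,\hat\varrho(L;\mathbf p,\mathbf p). \tag{2.4}
$$

The trace is over colour. The averaged amplitude $\psi$ and the density matrix $\hat\varrho$ vanish at $t=0$ and obey

$$
\begin{aligned}
\partial_t\psi&=-\Big(iH+\frac{\hat q_3}{4}r^2\Big)\psi-\frac{iV}{2\omega},\\
\partial_t\hat\varrho&=-i[H,\hat\varrho]-\frac{\hat q}{4N_c}\sum_{a,j}\big[r_jQ^a,[r_jQ^a,\hat\varrho]\big]+J\,\frac{\Pi_3}{N_c},\\
J(\mathbf p,\mathbf p')&=\frac{i}{2\omega}\big[\psi(\mathbf p)\cdot V(\mathbf p')-V(\mathbf p)\cdot\psi^*(\mathbf p')\big].
\end{aligned}\tag{2.5}
$$

Here $\Pi_R$ projects the pair on the colour multiplet $R$, and $\hat q_R$ is the value of $\hat q\,Q^2/N_c$ on that multiplet.

The homogeneous equation for $\hat\varrho$ has Lindblad form [17], so it preserves positivity. Multiplet bases and Lindblad equations have been used for other parton pairs in [18]. When decay at large $p$ is needed, we multiply $V$ by $e^{-\delta p^2}$ and take $\delta\to0$ at the end.

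### 2.2 Colour structure

We label the multiplets by their dimensions at $N_c=3$, namely $R=3,\bar6,15$. The operator $-2T_Q\cdot T_g$ has eigenvalues $x_R=N_c,\,1,\,-1$ on them. With $\lambda=z(1-z)$,

$$
\hat q_R=\hat q_\infty+\lambda\hat q\,\frac{x_R}{N_c},\qquad \hat q_\infty=\hat q\Big[(1-z)^2+z^2\frac{C_F}{N_c}\Big]. \tag{2.6}
$$

Let $\pi_R=d_R/[N_c(N_c^2-1)]$ be the statistical weights. They satisfy $\sum\pi_Rx_R=0$ and $\sum\pi_Rx_R^2=2$.

The matrix $\hat\varrho$ commutes with the total colour $T=T_Q+T_g$. For any operator $O$ with this property,

$$
Q^aOQ^a=\Big(Q^2-\frac{N_c}{2}\Big)O+\frac{N_c}{2}\langle O\rangle,\qquad \langle O\rangle=\frac{{\rm tr}\,O}{N_c(N_c^2-1)}. \tag{2.7}
$$

To prove this, write $Q=T_g-zT$. Since $T$ commutes with $O$, we have

$$
Q^aOQ^a=T_g^aOT_g^a+(Q^2-N_c)O .
$$

Next decompose $O=\langle O\rangle+T_Q^bO^b$, where $O^b$ acts on the gluon and transforms in the adjoint representation. The relation $[T_g^a,[T_g^a,O^b]]=N_cO^b$ gives $T_g^aO^bT_g^a=N_cO^b/2$. Hence $T_g^aOT_g^a=N_c(O+\langle O\rangle)/2$, and Eq. (2.7) follows.

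Let $\mathbf u$ and $\mathbf v$ be the sizes of the pair in the amplitude and its conjugate, and let $\mathbf y=\mathbf u-\mathbf v$. With $\varrho_R={\rm tr}\,\Pi_R\hat\varrho$ and $\varrho=\sum_R\varrho_R$, Eq. (2.5) becomes

$$
\partial_t\varrho_R=-i[H,\varrho_R]-\frac{\hat q_R}{4}y^2\varrho_R-\frac{\hat q}{4}\,\mathbf u\cdot\mathbf v\,(\varrho_R-\pi_R\varrho)+\delta_{R3}J. \tag{2.8}
$$

The colour mixing is thus a relaxation towards the weights $\pi_R$, at a rate that does not depend on $z$ or $R$.

We now introduce the moments

$$
\sigma=\frac1{N_c}\sum_Rx_R\varrho_R,\qquad \zeta=\sum_Rx_R(x_R-N_c)\varrho_R .
$$

Using $(x_R-N_c)(x_R^2-1)=0$, we obtain an exact closed system:

$$
\begin{aligned}
\partial_t\varrho&=\mathcal L_\infty\varrho-\frac{\lambda\hat q}{4}y^2\sigma+J,\\
\partial_t\sigma&=\mathcal L_3\sigma-\frac{\lambda\hat q}{4N_c^2}y^2\zeta+J,\\
\partial_t\zeta&=\Big(\mathcal L_\infty-\frac{\hat q}{4}\mathbf u\cdot\mathbf v\Big)\zeta+\frac{\hat q}{2}\,\mathbf u\cdot\mathbf v\,\varrho-\frac{\lambda\hat q}{4}y^2(\sigma-\varrho).
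\end{aligned}\tag{2.9}
$$

The two operators are

$$
\mathcal L_\infty=-i[H,\cdot\,]-\frac{\hat q_\infty}{4}y^2,\qquad \mathcal L_3=-i[H,\cdot\,]-\frac{\hat q_3}{4}y^2-\frac{\hat q}{4}\mathbf u\cdot\mathbf v .
$$

The emission does not feed $\zeta$ directly. Moreover, $\zeta$ acts back on $\sigma$ only through the coefficient $\lambda/N_c^2$. Section 3 uses both facts.

### 2.3 The exact counterpart of the late emission picture

Subtract the unscattered part of the density matrix by defining

$$
\hat\Sigma=\hat\varrho-\psi(\mathbf u)\cdot\psi^*(\mathbf v)\,\Pi_3/N_c .
$$

By the first line of Eq. (2.5), the subtracted term reproduces the source $J$ and all terms of the second line except the one proportional to $\mathbf u\cdot\mathbf v$. Hence $\hat\Sigma$ obeys the same Lindblad equation as $\hat\varrho$, with the new source

$$
\frac{\hat q}{2N_c^2}\;\mathbf u\cdot\mathbf v\;\psi(\mathbf u)\cdot\psi^*(\mathbf v)\;Q^a\Pi_3Q^a .
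$$

This source is a positive operator, so $\hat\Sigma\ge0$. In particular, the momentum distributions $F_R={\rm tr}\,\Pi_R\hat\Sigma(\mathbf p,\mathbf p)$ are non-negative.

On the momentum diagonal, $y^2$ acts as $-\nabla_p^2$ and the commutator with $H$ vanishes. The mixing term of Eq. (2.8) cancels in the sum over $R$. The total $F=\sum_RF_R$ therefore obeys

$$
\partial_tF=\frac14\nabla_p^2\sum_R\hat q_RF_R+S,\qquad F_R\ge0. \tag{2.10}
$$

Equation (2.4) becomes

$$
n=|\psi_0+\psi(L)|^2+n_{\rm sc},\qquad n_{\rm sc}=F(L)\ge0,\qquad S=\frac{\hat q_3}{2}|\nabla_p\psi|^2 . \tag{2.11}
$$

The first term is the radiation that has undergone no real scattering. The second is produced by the positive source $S$ and then diffuses in momentum. It contains both the induced gluons and the rescattered vacuum-like ones. This is the structure assumed in the late emission approximation, but Eq. (2.11) holds at any $L$, $z$, $m$ and $N_c$.

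### 2.4 Bounds on the broadening at finite $N_c$

Equation (2.10) is not closed, because the diffusion coefficient depends on the multiplet. Positivity nevertheless allows us to bound its solution. Define

$$
\hat q_+=\hat q_3,\qquad \hat q_-=\hat q_{15},\qquad \kappa=\hat q_+/\hat q_- .
$$

At $N_c=3$ we have $\kappa=1.15$ for $z=0.1$, $\kappa=1.35$ for $z=0.2$, and $\kappa\le7/3$ for all $z$.

Let $F$ be any solution of Eq. (2.10) that decays at large $p$. Let $F^\pm$ solve $\partial_tF^\pm=\frac14\hat q_\pm\nabla_p^2F^\pm+S$ with the same initial value. Then, at every $\mathbf p$,

$$
\frac1\kappa\int_0^Ldt\,F^-\ \le\ \int_0^Ldt\,F\ \le\ \kappa\int_0^Ldt\,F^+ . \tag{2.12}
$$

The proof uses a time integration familiar from reaction-diffusion systems [19]. Set

$$
w(t)=\frac14\int_0^tdt'\sum_R\hat q_RF_R,\qquad G(t)=F(0)+\int_0^tdt'\,S .
$$

Integrating Eq. (2.10) gives $F=\nabla_p^2w+G$. Since $F_R\ge0$,

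$$
\frac{\hat q_-}{4}(\nabla_p^2w+G)\le\partial_tw\le\frac{\hat q_+}{4}(\nabla_p^2w+G).
$$

The functions $w^\pm=\frac14\hat q_\pm\int_0^tF^\pm$ satisfy the corresponding equalities. Like $w$, they vanish at $t=0$. The maximum principle for the heat equation therefore gives $w^-\le w\le w^+$. Combining this with $\hat q_-\int F\le4w\le\hat q_+\int F$ proves Eq. (2.12).

For the rescattered term, the functions $F^\pm$ are the Gaussian convolutions

$$
n^\pm(L,\mathbf p)=\int_0^Ldt\int d^2k\;S(t,\mathbf k)\,\frac{e^{-(\mathbf p-\mathbf k)^2/\hat q_\pm(L-t)}}{\pi\hat q_\pm(L-t)} . \tag{2.13}
$$

Any non-increasing distribution of path lengths is a mixture of uniform distributions on intervals $[0,L]$. Jets produced uniformly in a static convex region have such a distribution, since the production point is uniform along each chord. Denoting this average by a bar, we find

$$
\kappa^{-1}\,\overline{n^-}\ \le\ \overline{n_{\rm sc}}\ \le\ \kappa\,\overline{n^+}. \tag{2.14}
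$$

The two bounds coincide in the soft limit.

## 3 The calculation of the $z_g$ distribution in dense medium

### 3.1 Definition and the vacuum case

We use Soft Drop with $\beta=0$. At order $\alpha_s$ the groomed angle is $\theta_g=\theta$, and $z_g=\min(z,1-z)>z_{\rm cut}$. Let

$$
\mathcal N(z,\theta)=\int_0^Ydp^2\,n,\qquad Y=\omega^2\theta^2 .
$$

The $N_{\rm jet}$ normalised distribution in a window $\theta_1<\theta_g<\theta_2$ inside the jet is

$$
f(z_g)=\frac{\alpha_sC_F}{2\pi}\sum_{z=z_g,\,1-z_g}\big[\mathcal N(z,\theta_2)-\mathcal N(z,\theta_1)\big],\qquad \mathcal N=\mathcal N_{\rm vac}+\mathcal N_{\rm io}+\mathcal N_{\rm ii}. \tag{3.1}
$$

The three terms correspond to those of Eq. (2.4). The self-normalised distribution follows on dividing by $\int_{z_{\rm cut}}^{1/2}f\,dz_g$, and the R ratio on dividing by the vacuum value.

With $X=\theta^2/\theta_d^2$, the vacuum term is

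$$
\mathcal N_{\rm vac}=P\Big[\ln(1+X)-\frac{X}{1+X}\Big]+z\,\frac{X}{1+X}. \tag{3.2}
$$

The last term comes from helicity flip and is absent from the soft dead cone factor used in [7]. It can dominate inside the cone. For $\theta_0=0.2$, $\theta=0.1$ and $z=1/2$, the two terms of Eq. (3.2) are $0.0045$ and $0.029$.

### 3.2 The in-medium distribution

**The in-out term.** The first line of Eq. (2.5) is solved by $\psi(t)=-\frac{i}{2\omega}\int_0^td\xi\,\phi(\xi)$, with

$$
\begin{gathered}
\phi(\xi,\mathbf p)=e^{-i\epsilon^2\xi/2\omega-bp^2}\Big(\frac{\sqrt P\,\mathbf p}{c^2},\ \frac{\sqrt z\,\epsilon}{c}\Big),\\
\Omega=\frac{1+i}{2}\sqrt{\frac{\hat q_3}{\omega}},\qquad c=\cosh\Omega\xi,\qquad b=\frac{\Omega}{\hat q_3}\tanh\Omega\xi .
\end{gathered}\tag{3.3}
$$

This follows by substitution, using $\partial_\xi b=i/2\omega-\hat q_3b^2$ and $\partial_\xi\ln c=\hat q_3b$.

Write $\Omega\xi=(1+i)a$. Then $|c|^2=(\cosh2a+\cos2a)/2\ge1$, and ${\rm Re}\,b$ is a positive multiple of $\sinh2a-\sin2a\ge0$. Hence $|\phi|\le|V|$.

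Integrating the second term of Eq. (2.4) over the cone gives

$$
\mathcal N_{\rm io}=\frac1\omega\,{\rm Im}\int_0^Ld\xi\,e^{-i\epsilon^2\xi/2\omega}\Big\{\frac{P}{c^2}\frac{1-e^{-bY}}{b}+\epsilon^2\Big(\frac zc-\frac P{c^2}\Big)e^{b\epsilon^2}\big[E_1(b\epsilon^2)-E_1(b\epsilon^2+bY)\big]\Big\}, \tag{3.4}
$$

where $E_1$ is the exponential integral. This term is exact in $N_c$.

**The in-in term.** We drop $\zeta$ from the second line of Eq. (2.9). This is our only approximation, and Section 3.3 examines it. The source is

$$
J=\frac1{4\omega^2}\int_0^td\xi\;\phi(\xi,\mathbf p)\cdot V(\mathbf p')+{\rm h.c.}
$$

We therefore need to evolve $\phi\cdot V$ with $\mathcal L_3$ for a time $\tau$.

In the variables $\mathbf k=(\mathbf p+\mathbf p')/2$ and $\boldsymbol\ell=\mathbf p-\mathbf p'$,

$$
\mathcal L_3=-\frac{i\,\mathbf k\cdot\boldsymbol\ell}{\omega}+\frac{\gamma^2\hat q}{16}\nabla_k^2+\frac{\hat q}{4}\nabla_\ell^2,\qquad \gamma=\sqrt{4\hat q_3/\hat q-1}.
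$$

The substitution $\mathbf p_\pm=\mathbf k\pm\gamma\boldsymbol\ell/2$ separates this operator into two complex conjugate oscillators:

$$
\mathcal L_3=\sum_\pm\Big(\mp\frac{ip_\pm^2}{2\gamma\omega}+\frac{\hat q'}{4}\nabla_\pm^2\Big),\qquad \hat q'=\frac{\gamma^2\hat q}{2}. \tag{3.5}
$$

The original momenta are $\mathbf p=\alpha_+\mathbf p_++\alpha_-\mathbf p_-$ and $\mathbf p'=\alpha_-\mathbf p_++\alpha_+\mathbf p_-$, with $\alpha_\pm=(1\pm1/\gamma)/2$. Define

$$
\Omega'=\frac{1+i}{2}\sqrt{\frac{\gamma\hat q}{2\omega}},\qquad C=\cosh\Omega'\tau,\qquad b'=\frac{\Omega'}{\hat q'}\tanh\Omega'\tau,\qquad s=\frac{\hat q'}{\Omega'}\tanh\Omega'\tau . \tag{3.6}
$$

The propagator of the $+$ oscillator maps a function $g$ to $C^{-1}e^{-b'p_+^2}\langle g(\mathbf k_+)\rangle$. The brackets denote a Gaussian average with mean $\mathbf p_+/C$ and $\langle\delta k_+^2\rangle=s$. The $-$ oscillator has the conjugate parameters.

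On the diagonal, $\mathbf p_+=\mathbf p_-=\mathbf p$. The arguments $\mathbf k_1$ of $\phi$ and $\mathbf k_2$ of $V$ are then Gaussian, with means $\mu\mathbf p$ and $\mu^*\mathbf p$. The parameters are

$$
\mu=\frac{\alpha_+}{C}+\frac{\alpha_-}{C^*},\qquad s_{11}=\langle\delta k_1^2\rangle=\alpha_+^2s+\alpha_-^2s^*,\qquad s_{12}=\langle\delta\mathbf k_1\cdot\delta\mathbf k_2\rangle=2\alpha_+\alpha_-{\rm Re}\,s . \tag{3.7}
$$

With $D=1+bs_{11}$, the two averages we need are

$$
\langle e^{-bk_1^2}\rangle=\frac{e^{-b\mu^2p^2/D}}{D},\qquad
\frac{\langle\mathbf k_1\cdot\mathbf k_2\,e^{-bk_1^2}\rangle}{\langle e^{-bk_1^2}\rangle}=\frac{s_{12}}{D}+\frac{p^2}{D}\Big(|\mu|^2-\frac{bs_{12}\mu^2}{D}\Big).
$$

The evolved diagonal is therefore $\sigma_{\xi\tau}(\mathbf p)=e^{-i\epsilon^2\xi/2\omega}(A_0+A_1p^2)e^{-Bp^2}$, where

$$
\begin{gathered}
B=2\,{\rm Re}\,b'+\frac{b\mu^2}{D},\qquad
A_0=\frac{1}{|C|^2D}\Big(\frac{Ps_{12}}{c^2D}+\frac{z\epsilon^2}{c}\Big),\\
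A_1=\frac{P}{|C|^2c^2D^2}\Big(|\mu|^2-\frac{bs_{12}\mu^2}{D}\Big).
\end{gathered}\tag{3.8}
$$

For $\tau>0$ the quadratic form in the oscillator propagator has a positive definite real part. Together with ${\rm Re}\,b\ge0$, this ensures that the integrals converge and that ${\rm Re}\,B\ge0$.

On the diagonal, the first line of Eq. (2.9) is a heat equation with the source $\frac14\lambda\hat q\,\nabla_p^2\sigma$. Let $\mathcal B(q^2)=\exp(q^2\nabla_p^2/4)$ denote Gaussian broadening. A time $t_b$ after the second emission vertex, the solution is

$$
\mathcal B(\hat q_\infty t_b)\,\sigma_{\xi0}+\frac{\lambda\hat q}{\hat q_\infty}\int_0^{t_b}d\tau\;\partial_{t_b}\mathcal B\big(\hat q_\infty(t_b-\tau)\big)\,\sigma_{\xi\tau}.
$$

This must be integrated over $0<t_b<L-\xi$. In the second term the integrand is a total derivative in $t_b$, which removes one integration.

Finally, $\mathcal B(q^2)e^{-Bp^2}=(1+Bq^2)^{-1}e^{-Bp^2/(1+Bq^2)}$. The cone integral of $\mathcal B(q^2)\sigma_{\xi\tau}$ is thus

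$$
\mathcal G(\xi,\tau,q^2)=e^{-i\epsilon^2\xi/2\omega}\Big(A_0-A_1\frac{\partial}{\partial B}\Big)\frac{1-e^{-BY/(1+Bq^2)}}{B}. \tag{3.9}
$$

We arrive at

$$
\boxed{\begin{aligned}
\mathcal N_{\rm ii}=\frac{1}{2\omega^2}\,{\rm Re}\int_0^Ld\xi\int_0^{L-\xi}d\tau\,\Big\{&\mathcal G(\xi,0,\hat q_\infty\tau)\\
&+\frac{\lambda\hat q}{\hat q_\infty}\Big[\mathcal G\big(\xi,\tau,\hat q_\infty(L-\xi-\tau)\big)-\mathcal G(\xi,\tau,0)\Big]\Big\}.
\end{aligned}}\tag{3.10}
$$

Equations (3.1), (3.2), (3.4) and (3.10) give the $z_g$ distribution. The integration domain is finite, the integrand is regular, and no lower cut on the angle is needed. The first term of Eq. (3.10) describes independent broadening of the quark and the gluon. The second accounts for their colour correlation.

### 3.3 Accuracy of the colour treatment

By Eq. (2.9), the exact difference between the full solution and the one just constructed is

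$$
\delta\varrho(L)=\frac{\lambda^2\hat q^2}{16N_c^2}\int_0^Ldt_2\int_0^{t_2}dt_1\;e^{(L-t_2)\mathcal L_\infty}\,y^2\,e^{(t_2-t_1)\mathcal L_3}\,y^2\,\zeta(t_1). \tag{3.11}
$$

The third line of Eq. (2.9) shows that $\zeta$ is of order $\hat q$ and has a finite limit at large $N_c$. Our formula is therefore exact in each of the following cases:

1. At any $z$ and $N_c$, through second order in $\hat q$.
2. At any $N_c$ and to all orders in $\hat q$, through first order in $z(1-z)$ at fixed $\omega$ and $\epsilon$.
3. At any $z$ and $\hat q$, for $N_c\to\infty$.
4. After integration over all angles, since the diagonal of Eq. (3.11) is a Laplacian in $\mathbf p$.

Once the colour has equilibrated, $\zeta\simeq2\varrho$. The natural expansion parameter is then the relative variance of $\hat q_R$,

$$
\eta=\frac{2\lambda^2\hat q^2}{N_c^2\,\hat q_\infty^2}\le\frac1{N_c^2-1}. \tag{3.12}
$$

The inequality follows from $\hat q_\infty\ge2\lambda\hat q\sqrt{C_F/N_c}$. At $N_c=3$ we find $\eta=0.003$, $0.013$, $0.11$ and $0.013$ for $z=0.1$, $0.2$, $0.5$ and $0.9$. These numbers estimate the size of Eq. (3.11) and are not bounds on it. The bounds in Sections 2.4 and 4 do not use the truncation.

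## 4 Towards phenomenology: the filling of the dead cone

### 4.1 The role of the coherence angle

Let $\chi=L(p^2+\epsilon^2)/2\omega$ be the ratio of $L$ to the vacuum formation time. We show that, for all values of the parameters and at every $\mathbf p$,

$$
-2\chi\,n_{\rm vac}\ \le\ n-n_{\rm vac}\ \le\ (2\chi+\kappa\chi^2)\,n_{\rm vac}+\kappa P\,\frac{\hat q_3L^3}{8\omega^2}. \tag{4.1}
$$

Since $|\phi|\le|V|$, we have $|\psi(L)|\le|V|L/2\omega$. The in-out term is therefore at most $2\chi n_{\rm vac}$ in modulus.

The in-in term is the averaged square of an amplitude integrated over emission times $0<t<L$. It is non-negative, which proves the lower bound. By the Cauchy–Schwarz inequality, it is at most $L$ times the time integral of the averaged square of the integrand:

$$
\varrho(L;\mathbf p,\mathbf p)\le\frac{L}{4\omega^2}\int_0^Ld\tau\,F(\tau,\mathbf p).
$$

Here $F$ is the momentum distribution, after a time $\tau$, of a pair created in the triplet state $V(\mathbf p)\cdot V(\mathbf p')$. It satisfies Eq. (2.10) with $S=0$ and $F(0)=|V|^2$.

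For this initial condition, $F^+=|V|^2+P\hat q_3\tau$, and the regulator can only lower $F^+$. Equation (2.12) then bounds the in-in term by $\kappa\chi^2n_{\rm vac}+\kappa P\hat q_3L^3/8\omega^2$. This proves the upper bound.

We now integrate over a cone of angle $\theta$. Define $\theta_c^2=4/(\hat q_3L^3)$, and let $\chi$ take its largest value in the cone, $\chi=L\omega(\theta^2+\theta_d^2)/2$. Then

$$
-2\chi\,\mathcal N_{\rm vac}\ \le\ \mathcal N-\mathcal N_{\rm vac}\ \le\ (2\chi+\kappa\chi^2)\,\mathcal N_{\rm vac}+\frac{\kappa P}{2}\,\frac{\theta^2}{\theta_c^2}. \tag{4.2}
$$

For the dead cone itself, $\theta=\theta_d$, Eq. (3.2) gives $\mathcal N_{\rm vac}\ge(\ln2-\frac12)P$. Therefore

$$
\Big|\frac{\mathcal N}{\mathcal N_{\rm vac}}-1\Big|\le2\chi+\kappa\chi^2+2.6\,\kappa\,\frac{\theta_d^2}{\theta_c^2},\qquad \chi=\frac{z}{1-z}\frac{m^2L}{E}. \tag{4.3}
$$

If $\chi\ll1$ and $\theta_d\ll\theta_c$, the dead cone is thus vacuum-like to all orders in opacity. This derives the criterion of [13, 14] for a single splitting and makes its formation-time condition explicit.

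As an example, take $\hat q=0.3\ {\rm GeV}^3$ and $L=20\ {\rm GeV}^{-1}$, as in [7], and a charm quark with $m=1.5$ GeV and $z=0.2$. Equation (4.2) limits the excess in the dead cone to 26% at $E=200$ GeV. At $E=100$ GeV it allows 81%, so there Eq. (3.10) is needed for a useful prediction. The measurement [15] uses a different grooming procedure, and we do not attempt a quantitative comparison.

### 4.2 Thin medium

The dependence on $\theta_c$ in Eq. (4.2) is attained. To see this, take $\chi\ll1$ and $\hat q_3L^2\ll\omega$.

At leading order $\psi=-iVt/2\omega$, so $S=P\hat q_3t^2/4\omega^2$ and $n_{\rm sc}=P\hat q_3L^3/12\omega^2$. Expanding $1/c^2$ and $1/c$ in Eq. (3.3) gives the medium correction to the amplitude,

$$
\delta\psi=-\frac{\hat q_3L^3}{24\omega^2}\big(2\sqrt P\,\mathbf p,\ \sqrt z\,\epsilon\big).
$$

Inserting both results in Eq. (2.11), we find

$$
\begin{aligned}
n-n_{\rm vac}&=\frac{\hat q_3L^3}{12\omega^2}\,\frac{(P-z)\epsilon^2-Pp^2}{p^2+\epsilon^2},\\
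\mathcal N-\mathcal N_{\rm vac}&=\frac{\theta_d^2}{3\theta_c^2}\big[(2P-z)\ln(1+X)-PX\big].
\end{aligned}\tag{4.4}
$$

At $p=0$ and small $z$, the last term of Eq. (4.1) exceeds this value by a factor of only $3/2$.

For small $z$, the R ratio in the dead cone is $1+\frac23\theta_d^2/\theta_c^2$. Outside the cone the medium depletes the radiation, and the cumulative excess changes sign at $\theta\simeq1.6\,\theta_d$. A positive medium-induced kernel added to the vacuum spectrum cannot reproduce this sign change.

### 4.3 Thick medium

For $t\gg1/|\Omega|$, the amplitude $\psi$ approaches a stationary solution exponentially fast. The source $S$ approaches a limit $S_\infty$ that falls as $p^{-4}$. The time integral of the Gaussian in Eq. (2.13) equals $E_1[(\mathbf p-\mathbf k)^2/\hat q_\pm L]/\pi\hat q_\pm$. At fixed $\mathbf p$ and large $L$ this gives

$$
n^\pm=\frac{\Gamma}{\hat q_\pm}\ln L+O(1),\qquad \Gamma=\int_0^\infty dk^2\,S_\infty .
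$$

The first term of Eq. (2.11) stays bounded. Averaging uniformly over path lengths up to $L$ and using Eq. (2.14), we obtain a statement that is exact in $N_c$:

$$
\frac{\Gamma}{\hat q_3}\ln L+O(1)\ \le\ \overline n\ \le\ \frac{\Gamma}{\hat q_{15}}\ln L+O(1). \tag{4.5}
$$

A sufficiently long medium therefore always fills the dead cone, but only logarithmically. In Eq. (3.10) the coefficient is $\Gamma/\hat q_\infty$, because the $\sigma$ term is a Laplacian and adds no net source. This value lies between the two bounds.

To calculate $\Gamma$, multiply the stationary equation for $\psi$ by $\psi^*$, integrate over $p^2$ and take the real part. The result is

$$
\Gamma=\frac1{2\omega^2}\,{\rm Re}\int_0^\infty d\xi\int_0^\infty dp^2\,V\cdot\phi .
$$

The same expression vanishes at $\hat q=0$, so we may subtract that value. Rotating the contour so that $x=\Omega\xi$ is real gives

$$
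\Gamma=2\,{\rm Re}\,\Omega\int_0^\infty dx\,e^{-\nu x}\Big[P\Big(\frac1{x^2}-\frac1{\sinh^2x}\Big)+z\nu\Big(\frac1x-\frac1{\sinh x}\Big)\Big],\qquad \nu=\frac{(1+i)\epsilon^2}{2\sqrt{\hat q_3\omega}} .
$$

These integrals are those of Migdal [20]. In terms of the digamma function $\Psi$,

$$
\Gamma=2\,{\rm Re}\,\Omega\Big\{P\Big[\nu\ln\frac\nu2-\nu\Psi\Big(\frac\nu2\Big)-1\Big]+z\nu\Big[\Psi\Big(\frac{1+\nu}2\Big)-\ln\frac\nu2\Big]\Big\}. \tag{4.6}
$$

The limits are $\Gamma=P\sqrt{\hat q_3/\omega}$ for $|\nu|\ll1$ and $\Gamma=(2P+z)\hat q_3/3\epsilon^2$ for $|\nu|\gg1$. The logarithmic part of the distribution in a narrow cone is then

$$
\mathcal N-\mathcal N_{\rm vac}\simeq\ln L\times
\begin{cases}
P\,\theta^2\,\omega^{3/2}\sqrt{\hat q_3}\,/\,\hat q_\infty, & |\nu|\ll1,\\[4pt]
\dfrac{2P+z}{3}\,\dfrac{\hat q_3}{\hat q_\infty}\,\dfrac{\theta^2}{\theta_d^2}, & |\nu|\gg1.
\end{cases}\tag{4.7}
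$$

For small $z_g$, the medium contribution rises as $z_g^{1/2}$ up to $z_g\sim(\hat qE/m^4)^{1/3}$ and then falls as $1/z_g$. The falling branch has a coefficient that does not depend on $\hat q$. The position of the turnover thus measures $\hat qE/m^4$.

This regime requires $\hat qL\gg\omega^2\theta^2,\ \epsilon^2,\ \sqrt{\hat q\omega}$. For bottom jets with $L=4$–$6$ fm these conditions hold only marginally, and the full formula should be used.

## 5 Summary and outlook

We have obtained the order-$\alpha_s$ heavy flavour $z_g$ distribution in a dense medium without the soft and late emission approximations of [7]. The formula needs two time integrations, as does the massless large-$N_c$ solution of [11]. It includes the quark mass, helicity flip, and all finite-$N_c$ effects except the term (3.11).

Without any colour approximation, we have shown that:

- the spectrum is a sum of an unscattered term and a positive rescattered term, whose path-length average obeys the bounds (2.14);
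- for slowly forming splittings, the filling of the dead cone is at most of order $\theta_d^2/\theta_c^2$, and this scaling is attained in a thin medium;
- in a long medium, the path-length averaged filling grows as $\ln L$, with the coefficient confined by Eq. (4.5).

The calculation neglects the Coulomb tail of the scattering potential, thermal masses and the expansion of the medium. The Coulomb tail is expected to matter most when formation times are short. A comparison with data also requires Sudakov resummation and subjet energy loss, for which our spectrum can serve as the kernel in the schemes of [5, 7]. We have not evaluated Eq. (3.10) numerically. Comparing its massless limit with the solver of [12], run with a harmonic potential, would measure the remainder (3.11) directly.

## A Comparison with other approaches

### A.1 The ASW formula

For $z\to0$ at fixed $\omega$ and $\epsilon$, we have $P\to2/z$ and $\hat q_\infty\to\hat q$. The helicity-flip term and the second line of Eq. (3.10) drop out. Let $\mathcal R=\hat q\tau-2i\omega\Omega\coth\Omega\xi$. Differentiating Eq. (3.10) with respect to $Y$ gives

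$$
\omega\frac{dI_{\rm ii}}{d\omega\,d^2p}=-\frac{2\alpha_sC_F}{\pi^2}\,{\rm Re}\int d\xi\,d\tau\,\frac{\Omega^2e^{-i\theta_0^2\omega\xi/2-p^2/\mathcal R}}{\mathcal R^2\sinh^2\Omega\xi}\Big(\hat q\tau-\frac{2ip^2\omega\Omega\coth\Omega\xi}{\mathcal R}\Big).
$$

This is the ASW bulk term [3, 7]. In the same limit, Eq. (3.4) becomes the cone integral of the ASW boundary term.

### A.2 The BDMPS-Z spectrum

For $Y\to\infty$, the function $\mathcal G$ does not depend on $q^2$, so the second line of Eq. (3.10) cancels. At $m=0$, subtracting the $\hat q=0$ value of each term gives

$$
\begin{aligned}
\mathcal N_{\rm ii}&\to2P\,{\rm Re}\int_0^Ld\xi\,(L-\xi)\Big(\frac1{\xi^2}-\frac{\Omega^2}{\sinh^2\Omega\xi}\Big)=2P\ln\Big|\frac{\sinh\Omega L}{\Omega L}\Big|,\\
\mathcal N_{\rm io}&\to2P\,{\rm Re}\int_0^Ld\xi\,\Big(\frac1\xi-\frac{\Omega}{\sinh\Omega\xi\cosh\Omega\xi}\Big)=-2P\ln\Big|\frac{\tanh\Omega L}{\Omega L}\Big|.
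\end{aligned}
$$

Their sum is $2P\ln|\cosh\Omega L|$, which is the BDMPS-Z spectrum at finite $z$ [2].

### A.3 The large-$N_c$ limit

At large $N_c$, a pair that has not changed its colour state is described by three fundamental dipoles of sizes $\mathbf u$, $\mathbf v$ and $(1-z)\mathbf y$. Their total damping rate is

$$
\frac{\hat q}{8}\big[u^2+v^2+(1-z)^2y^2\big]=\frac{\hat q}{4}\Big[\Big(1-z+\frac{z^2}{2}\Big)y^2+\mathbf u\cdot\mathbf v\Big].
$$

This is the potential in $\mathcal L_3$ at $C_F=N_c/2$. The first two lines of Eq. (2.9) then reduce to the triangular large-$N_c$ problem treated for massless partons in [10, 11].
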